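# Optimal separation and minimax rates for convolutional networks in the image deformation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the image deformation model of Chen, Langer and Schmidt-Hieber, each $d\times d$ image is a random deformation of one of two templates with separation $D$. Their risk bound for convolutional neural networks (CNNs) requires $D\gtrsim d^{-1/2}$ and is quadratic in the covering number of the deformation class at scale $D^2$. We show that $D\gtrsim 1/d$ suffices, and that this is optimal. We then show that the minimax risk has order $\min(1,N/n)$, where $N$ is the covering number at scale $D$. CNNs with only $O(\log n)$ filters attain this rate. For a class with $r\ge2$ parameters besides translations, the sample complexity bound drops from $D^{-4r}$ to $D^{-r}$. If the deformation class is known to the learner, the optimal dependence on $N$ is logarithmic.

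## 1. The model and previous results

We use the model of [CLS]. Let $Q=[0,1]^2$, and fix a rectangle $R\subseteq Q$ and constants $C_L,C_{\mathcal A}$. Write $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$, and put $T_sg=g(\cdot+s)$ and $\nu g=g/\|g\|$.

A *template* is a nonzero function $f\ge0$ that vanishes outside $R$ and satisfies $|f(z)-f(z')|\le C_L\|f\|_1|z-z'|_1$. Rescaling a template changes nothing below, so we take $\int f=1$.

A $C^1$ map $A:\mathbb R^2\to\mathbb R^2$ is *admissible* if its partial derivatives are bounded by $C_{\mathcal A}$, $R\subseteq A(Q)$, and $A^{-1}(\operatorname{int}R)\subseteq Q$. A *deformation class* $\mathcal A$ is a set of admissible maps containing the identity. These are Assumptions 1 and 2(i) of [CLS]. The last inclusion makes explicit the full visibility of the object, which [CLS] uses throughout. It is automatic for injective $A$.

An example is generated by drawing independently a label $k\in\{0,1\}$, a map $A\in\mathcal A$ and a brightness factor, with arbitrary laws. Let $P$ denote averaging over the pixels of the grid $d^{-1}\mathbb Z^2$. As in [CLS], the network receives the normalized image
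$$x=\nu P(f_k\circ A),$$
which does not depend on the brightness. We identify arrays isometrically with functions that are constant on pixels. The *risk* is $\mathbb P(\hat k(x)\ne k)$, taken over $n\ge2$ training examples, a test example, and any randomness of the learner.

The separation is $D=D(f_0,f_1)\vee D(f_1,f_0)$, where
$$D(f,g)=\inf_{a\in\mathbb R,\ s\in\mathbb R^2,\ A,A'\in\mathcal A}\frac{\|aT_s(f\circ A)-g\circ A'\|}{\|g\|}.$$
Maps $A_1,\dots,A_N\in\mathcal A$ form an *$\varepsilon$-net* if for each $A\in\mathcal A$ some translate $A_j(\cdot+s)$ is admissible and within $\varepsilon$ of $A$ in the supremum norm on $Q$. The set $\mathcal A_{d_\alpha}$ in Assumption 3 of [CLS] is a $d^{-\alpha}$-net.

Convolution with a filter $w$, followed by ReLU and global max-pooling, computes
$$\Phi_w(x)=\max_{t\in d^{-1}\mathbb Z^2}\langle w,T_tx\rangle\ \ge 0 .$$
Our CNNs consist of one such layer followed by a fully connected ReLU network. The class $\mathcal G(\alpha,m)$ of [CLS], for $0<\alpha\le1$, has $2m$ filters of size $d\times d$. These are constant on at most $\lceil d^\alpha\rceil^2$ fixed blocks of side at most $2d^{-\alpha}$, which are single pixels if $\alpha=1$. It has $1+2\lceil\log_2m\rceil$ hidden layers of width $4m$ and two outputs, and all parameters lie in $[-1,1]$.

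**Best previous results.** The main theorem of [CLS, Theorem 4.1] assumes a $d^{-\alpha}$-net of size $m\ge2$ and $D\ge\sqrt{\kappa d^{-\alpha}}$. It shows that the empirical risk minimizer (ERM) for the 0–1 loss over $\mathcal G(\alpha,m)$ has risk at most
$$C\,\frac{m(d^{2\alpha}+m)}{n}\,\log^3(dm)\log n. \tag{1}$$
Their Theorem 4.4 is an analogue for cross-entropy. They sketch, without a complete proof, how $D\gtrsim1/d$ could be reached with $2m^2$ filters under additional conditions. Their Theorem 3.1 reaches $1/d$ with a different classifier, which needs a known class of invertible deformations and separation over $\mathcal A\circ\mathcal A^{-1}$.

I know of no improvement of (1). Two recent papers are related.

- Kohler and Sänger [KS] obtain the rate $n^{-1/2}$ in the deformation model for overparametrized deep CNNs trained by stochastic gradient descent (SGD).
- Dirksen, Finke and Geuchen [DFG] interpolate finite $\delta$-separated data sets by translation-invariant threshold CNNs whose size is governed by covering numbers. Their construction uses at least of order $1/\delta$ random filters.

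## 2. New results

Let $\kappa$ be a sufficiently large constant depending only on $C_L$ and $C_{\mathcal A}$. For $\varepsilon\ge1/d$, let $\mathcal M(N,\varepsilon)$ be the set of models in which
$$D\ge\kappa\varepsilon\qquad\text{and}\qquad\mathcal A\text{ has an $\varepsilon$-net of size at most }N .$$
Whenever $D\ge\kappa/d$, one may take $\varepsilon=D/\kappa$.

**Theorem 1 (same estimator, optimal separation).** *The bound (1) holds for the ERM over $\mathcal G(\alpha,m)$ as soon as $D\ge\kappa d^{-\alpha}$.*

The main result replaces the $2m$ filters by logarithmically many. Put
$$h=\lfloor\varepsilon d\rfloor/d,\qquad B=\lceil1/h\rceil,\qquad Q'=[-Bh,Bh]^2,\qquad K=\lceil96\log(2n)\rceil .$$
Let $V$ be the space of filters that are supported on $Q'$ and constant on the squares of the grid $h\mathbb Z^2$. These filters are about $2d$ pixels wide, and $p:=\dim V=O(\varepsilon^{-2})$.

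**Theorem 2 (logarithmically many filters).** *The following hold for every model in $\mathcal M(N,\varepsilon)$.*

*(a) Consider CNNs with $K+1$ filters from $V$, three fully connected hidden layers of widths $K\lceil2\sqrt K/\varepsilon\rceil$, $K+1$ and $N$, and two outputs. Some network in this class has zero training error. Every rule that selects such a network, in particular every ERM, has risk at most*
$$C\,\frac{N+\varepsilon^{-2}+\log^3n}{n}\,\log n\,\log(nd).$$

*(b) There is a CNN with $K+1$ filters from $V$ and $\operatorname{poly}(n,1/\varepsilon)$ parameters with the following property. Its inner weights are drawn at random, from a law depending only on $n,d,\varepsilon,C_L,C_{\mathcal A}$. After one pass of SGD on the cross-entropy loss over its output layer, its risk is at most $(N+3)/n$.*

Part (a) also covers cross-entropy training, since an empirical cross-entropy below $(\log2)/n$ forces zero training error. For the 0–1 loss, one may restrict all parameters to $[-1,1]$ by rescaling the layers.

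**Theorem 3 (the original architecture).** *There are learning rules with output in $\mathcal G(1,N)$ and the following risks on $\mathcal M(N,\varepsilon)$.*

*(a) A polynomial-time rule with no tuning parameters and no knowledge of the model has risk at most $2N/(n+1)$.*

*(b) A rule that is given an $\varepsilon$-net of $\mathcal A$ of size $N$, but not the templates, has risk at most $C\log(N/\varepsilon)/n$.*

**Theorem 4 (lower bounds).** *Let $R=[\frac14,\frac34]^2$ and $C_{\mathcal A}\ge2$, and let $C_L$ exceed a suitable absolute constant. There is $c=c(\kappa)>0$ such that the following hold for $1/d\le\varepsilon\le c$ and $5\le N\le\exp(c/\varepsilon^2)$.*

*(a) Every learning rule has risk at least $\frac1{4e}\min\{1,(N-1)/n\}$ on some model in $\mathcal M(N,\varepsilon)$. If $N\le c\varepsilon^{-r}$, the deformations can be taken to be axis scalings with signed factors $(r=2)$, such scalings followed by rotations $(r=3)$, or affine maps $(r=4)$.*

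*(b) There is a single class $\mathcal A$ with $|\mathcal A|\le N$ such that every rule has risk at least $c\min\{1,(\log N)/n\}$ on some model in $\mathcal M(N,\varepsilon)$ with this class.*

*(c) There is a model with $\mathcal A=\{\mathrm{id}\}$ and $D\ge c/d$ in which both labels produce the same image.*

So the minimax risk has order exactly $\min(1,N/n)$. When the class is known and $N$ is at least a fixed power of $1/\varepsilon$, the worst-case order is exactly $\min(1,(\log N)/n)$.

The table compares the bounds for classes with nets of size $\asymp\varepsilon^{-r}$, $r\ge2$. Here $\tilde O$ hides logarithms.

| Result | Separation needed | Filters | $n\times$ risk |
|---|---|---|---|
| [CLS], ERM | $d^{-1/2}$ | $D^{-2r}$ | $\tilde O(D^{-4r})$ |
| Theorem 1, same ERM | $d^{-1}$ | $D^{-r}$ | $\tilde O(D^{-2r})$ |
| Theorem 2(a), ERM | $d^{-1}$ | $\log n$ | $\tilde O(D^{-r})$ |
| Theorem 2(b), SGD on the output layer | $d^{-1}$ | $\log n$ | $O(D^{-r})$ |
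| Theorem 3(b), known class | $d^{-1}$ | $D^{-r}$ | $O(\log(\kappa/D))$ |

Theorem 2 uses wider filters and different layer widths from $\mathcal G(\alpha,m)$. Its part (a) is optimal up to logarithms when $N\gtrsim\varepsilon^{-2}$. Its part (b) says nothing about training the inner layers by SGD. The rule in Theorem 3(b) is not claimed to be efficient.

The main new idea is in Section 5. A single concave filter makes max-pooling locate the centre of mass of the object. Small perturbations of that filter then read off arbitrary linear measurements of the centred image.

## 3. Preliminaries

In Sections 3–5, the constants $c,C$ depend only on $C_L$ and $C_{\mathcal A}$, and not on $\kappa$.

Call $g\ge0$ *regular* if it is $\Lambda$-Lipschitz, vanishes outside a translate of $Q$, and has $\int g\ge1/\Lambda$. Then $1/\Lambda\le\|g\|\le\|g\|_\infty\le\Lambda$. Take $\Lambda=\max(3C_LC_{\mathcal A},2C_{\mathcal A}^2)$. Every deformed template $f\circ A$ is then regular, since the area formula gives
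$$1=\int_Rf\le\int_Q(f\circ A)\,|\det\nabla A|\le2C_{\mathcal A}^2\int f\circ A .$$
Taking $a=0$ in the definition of $D$ shows $D\le\Lambda$. Hence $\varepsilon\le\Lambda/\kappa$, so we may assume that $\varepsilon$ is below any given constant.

We use the following elementary facts freely. Translating a regular function by a vector of length $\tau\le c$ changes it by at most $C\tau$, in both $L^2$ and $L^\infty$. The same holds for averaging over a grid of mesh at most $\tau$. Normalization preserves such estimates, because the norms involved are bounded above and below. In particular,
$$\|\nu u-\nu v\|\le2\|u-v\|/\|v\| .$$

Let $\mu(g)=\int zg(z)\,dz/\int g$ be the centre of mass, and let $g^\circ=T_{\mu(g)}\nu g$. The function $g^\circ$ is unchanged if $g$ is translated or multiplied by a positive number.

**Lemma 1.** *Let $v$ be regular, let $u\ge0$ vanish outside a translate of $Q$, and suppose $\tau=\|u-v\|\le c$. Then*
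$$\Big|\int u-\int v\Big|+|\mu(u)-\mu(v)|+\|u^\circ-v^\circ\|\le C\tau .$$

*Proof.* We have $\|u-v\|_1\le\sqrt2\tau$. For small $c$, it follows that $\int u\ge1/(2\Lambda)$ and that the supports intersect. So $|z-\mu(v)|\le2\sqrt2$ on both supports. The second term is now bounded using
$$\mu(u)-\mu(v)=\int(z-\mu(v))(u-v)\Big/\int u .$$
Finally, $\|u^\circ-v^\circ\|\le\|\nu u-\nu v\|+\|T_{\mu(u)}\nu v-T_{\mu(v)}\nu v\|\le C\tau$. ∎

Fix an $\varepsilon$-net and write $g_{k,j}=f_k\circ A_j$. Assign an example with label $k$ and deformation $A$ to the *cell* $(k,j)$, where $A_j$ is the first element of the net that approximates $A$. There are at most $2N$ cells.

**Lemma 2.** *Let $g=f_k\circ A$ belong to cell $(k,j)$, and let $x=\nu Pg$.*

*(a) For some $s\in[-1,1]^2$, the function $x-T_s\nu g_{k,j}$ has $L^2$ and $L^\infty$ norms at most $C\varepsilon$. Also $\|g^\circ-g_{k,j}^\circ\|\le C\varepsilon$.*

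*(b) For all $A'\in\mathcal A$ and $s\in\mathbb R^2$, we have $\|T_s\nu g-\nu(f_{1-k}\circ A')\|\ge\kappa\varepsilon/\Lambda$.*

*Proof.* (a) Take $s$ from the definition of the net. Both $g$ and $T_sg_{k,j}$ vanish outside $Q$, and on $Q$ they differ by at most $2C_L\varepsilon$. Since $g_{k,j}$ also vanishes outside $Q$, we have $s\in[-1,1]^2$. Now use $1/d\le\varepsilon$ and Lemma 1.

(b) Put $g'=f_{1-k}\circ A'$. For a suitable $a$, the left side equals $\|aT_sg-g'\|/\|g'\|$. As $\|f_{1-k}\|\ge1$, this is at least $D(f_k,f_{1-k})/\Lambda$. Exchanging the roles of $g$ and $g'$ gives the lower bound $D/\Lambda$. ∎

The next lemma is the standard counting argument for piecewise polynomial networks [BHLM].

**Lemma 3.** *Consider a CNN architecture with $W$ free parameters, filters at most $4d$ pixels wide, and $L$ affine layers after pooling. A rule that always outputs a network with zero training error has risk at most $CLW\log(ndL)/n$, with $C$ absolute.*

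*Proof.* By Warren's theorem (see [GJ]), $s\ge W$ polynomials of degree at most $\ell$ in $W$ variables have at most $(8e\ell s/W)^W$ sign patterns in $\{-,0,+\}^s$.

Fix $2n$ images. Each pooled value is a maximum of $O(d^2)$ linear forms in the parameters. Fixing the signs of the $O(nWd^4)$ pairwise differences makes all pooled values linear. Now proceed layer by layer. Once all earlier signs are fixed, the at most $2nW$ preactivations of the next layer are polynomials of degree at most $L+1$. The same holds for the differences of the two outputs. So the number $\Gamma$ of possible labelings satisfies
$$\Gamma\le(Cnd^4)^W(CnL)^{(L+1)W}.$$
For $t\ge8/n$, the probability that some network has zero training error and true error above $t$ is at most $2\Gamma\,2^{-nt/2}$ [BEHW]. Integrating over $t$ gives the claim. ∎

## 4. Proofs of Theorems 1 and 3

For unit vectors $w$ and $x$,
$$\Phi_w(x)=1-\tfrac12\rho(w,x)^2,\qquad\text{where }\rho(w,x)=\min_{t\in d^{-1}\mathbb Z^2}\|w-T_tx\| . \tag{2}$$
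This is the basic identity of max filtering [CIMP]. Estimating $\rho$ instead of $\Phi$ avoids the square-root loss in [CLS].

Given two lists of at most $m$ unit filters, the *prototype network* computes $z_k(x)=\max_{w\in\text{list }k}\Phi_w(x)$ for $k=0,1$, with $z_k=0$ for an empty list. It predicts the label with the larger value. If the filters have the required block structure, this network belongs to $\mathcal G(\alpha,m)$. Indeed, as in [CLS], one pads with zero filters and iterates $\max(y,z)=((y-z)_++z)_+$ for $y,z\ge0$.

**Lemma 4.** *Suppose that unit filters $w_{k,j}$ satisfy $\|w_{k,j}-\nu g_{k,j}\|\le C'\varepsilon$ for all $k,j$. If $\kappa$ is large enough in terms of $C'$, their prototype network classifies every image correctly.*

*Proof.* Let $x$ lie in cell $(k,j)$. Rounding the shift in Lemma 2(a) to the pixel grid gives $\rho(w_{k,j},x)\le(C+C')\varepsilon$. Lemma 2(b) gives $\rho(w_{1-k,l},x)\ge(\kappa/\Lambda-C-C')\varepsilon$ for every $l$. Now apply (2). ∎

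**Proof of Theorem 1.** Take $\varepsilon=d^{-\alpha}$, and let $w_{k,j}$ be the normalized block average of $g_{k,j}$. By Lemma 4, $\mathcal G(\alpha,m)$ contains a perfect classifier, so every ERM has zero training error. Lemma 3 with $L=O(\log m)$ and $W=O(md^{2\alpha}+m^2\log m)$ gives (1). ∎

**Proof of Theorem 3(a).** We use Hart's condensed nearest neighbour rule [H] and the classical leave-one-out argument. See [GKN] for related compression bounds in metric spaces.

Start with empty lists and cycle through the sample. Whenever $z_{k_i}(x_i)\le z_{1-k_i}(x_i)$, add $x_i$ as a filter to list $k_i$. Stop after a pass that adds nothing.

By Lemma 2, two images in the same cell have $\rho\le C\varepsilon$, and two images with different labels have $\rho\ge(\kappa/\Lambda-C)\varepsilon$. By (2), once a cell has contributed a filter, no image from that cell is added again. So each list receives at most $N$ filters. Each example is added at most once, so the running time is polynomial.

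Now run the rule on $n+1$ examples. If example $i$ is never added, deleting it leaves the output unchanged, and that output classifies it correctly. Hence at most $2N$ examples are misclassified by the network trained on the other $n$. Taking expectations gives risk at most $2N/(n+1)$. ∎

**Proof of Theorem 3(b).** Let $\mathcal F$ be a finite set of templates that is $\varepsilon$-dense among all templates in the supremum norm. It exists by the Arzelà–Ascoli theorem. Let $\Sigma$ be an $\varepsilon$-dense subset of $[-1,1]^2$ of size $O(\varepsilon^{-2})$. Given an image $x$, an index $j$ and $s\in\Sigma$, choose $\tilde f\in\mathcal F$ minimizing
$$\|x-T_s\nu(\tilde f\circ A_j)\|_\infty .$$
Form the list of filters $\nu P(\tilde f\circ A_l)$, $l=1,\dots,N$. Each image thus yields at most $N|\Sigma|$ candidate lists.

Suppose $x$ is in cell $(k,j)$ and $s$ is within $\varepsilon$ of the shift in Lemma 2(a). Comparison with an element of $\mathcal F$ close to $f_k$ shows that the minimum is at most $C\varepsilon$. Hence $\|\nu(\tilde f\circ A_j)-\nu g_{k,j}\|_\infty\le C\varepsilon$, and so
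$$\|(a\tilde f-f_k)\circ A_j\|_\infty\le C\varepsilon\quad\text{for some }a>0 .$$
Since $R\subseteq A_j(Q)$, this gives $\|a\tilde f-f_k\|_\infty\le C\varepsilon$. Composing with each $A_l$ shows that this list satisfies the hypothesis of Lemma 4 for label $k$.

Split the sample into two halves. If the first half contains only one label, always predict that label. With $\pi=\mathbb P(k=1)$, this case contributes at most
$$\pi(1-\pi)^{\lfloor n/2\rfloor}+(1-\pi)\pi^{\lfloor n/2\rfloor}\le C/n$$
to the risk.

Otherwise, take one image of each label from the first half. Their candidate lists give $H\le(N|\Sigma|)^2$ prototype networks, one of which is perfect. Output one that makes no error on the second half. Its true error exceeds $t$ with probability at most $He^{-nt/2}$, so its expected error is at most $2(1+\log H)/n$. ∎

## 5. Proof of Theorem 2

Let $P_h$ denote averaging over the grid $h\mathbb Z^2$, and let $\Pi=\mathbf 1_{Q'}P_h$ be the orthogonal projection onto $V$. For $w\in V$, put $a_w(x)=\Pi T_tx$, where $t$ maximizes $\langle w,T_tx\rangle$ and ties are broken by a fixed rule. Then
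$$\Phi_w(x)=\langle w,a_w(x)\rangle,\qquad\|a_w(x)\|\le1 .$$
Define the *anchor* $q(z)=(18-|z|^2)\mathbf 1_{Q'}(z)$.

**Lemma 5 (pooling centres the image).** *Let $w\in V$ satisfy $\|w-\Pi q\|\le\varepsilon^2$. Then every image $x=\nu Pg$ satisfies $\|a_w(x)-g^\circ\|\le C\varepsilon$.*

*Proof.* We have $\Pi q=P_hq$, and $P_h$ is an orthogonal projection. So for every $t$,
$$|\langle w-q,T_tx\rangle|\le\varepsilon^2+\|q-P_hq\|\,\|T_tx-P_hT_tx\|\le C\varepsilon^2. \tag{3}$$
Here we used that $q$ is Lipschitz on each block, and that $T_tx$ is within $C/d$ of the Lipschitz function $T_t\nu g$.

Put $m_x=\int x\ge\Lambda^{-2}$ and
$$I(t)=\int(18-|z-t|^2)\,x(z)\,dz=I(\mu(x))-m_x|t-\mu(x)|^2 .$$
We compare $I(t)$ with $\langle q,T_tx\rangle=\int q(z-t)x(z)\,dz$.

- If $t\in Q$, then $Q\subseteq t+Q'$, so $\langle q,T_tx\rangle=I(t)\ge16m_x$.
- If $t+Q'$ meets $Q$, then $|z-t|_\infty\le3$ on $Q$. The integrand of $I(t)$ is then nonnegative, so $\langle q,T_tx\rangle\le I(t)$.
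- Otherwise $\langle q,T_tx\rangle=0$. By (3), such a $t$ is not a maximizer for $w$ when $\varepsilon$ is small.

Let $t$ be a maximizer for $w$, and compare it with a grid point of $Q$ nearest to $\mu(x)$. By (3),
$$m_x|t-\mu(x)|^2\le m_x/d^2+C\varepsilon^2 .$$
Also $|\mu(x)-\mu(g)|\le\sqrt2/d$. Hence $|t-\mu(g)|\le C\varepsilon$, and therefore $\|T_tx-g^\circ\|\le C\varepsilon$. Finally, $g^\circ$ is Lipschitz and supported in $Q'$, so $\|\Pi g^\circ-g^\circ\|\le C\varepsilon$. ∎

We now choose the filters. Put
$$\gamma=\varepsilon^2/\sqrt{4np},\qquad\theta=\gamma\varepsilon/(8n^2p).$$
Draw independently $w_0\sim\mathcal N(\Pi q,\gamma^2I_V)$ and $u_1,\dots,u_K\sim\mathcal N(0,I_V/K)$. The $K+1$ filters are $w_0$ and $w_i=w_0+\theta u_i$. Define $y(x)\in\mathbb R^K$ by
$$y_i(x)=\frac{\Phi_{w_i}(x)-\Phi_{w_0}(x)}{\theta}.$$
This is a linear function of the pooled outputs, so it can be absorbed into the next layer.

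**Lemma 6 (sketching the centred image).** *There is $\delta=C\varepsilon\ge\varepsilon$ such that, for any fixed set of at most $n+1$ examples, the following hold simultaneously with probability at least $1-1/n$:*

1. *$|y(x)|\le2$ for every example;*
2. *$|y(x)-y(x')|\le\delta$ for examples in the same cell;*
3. *$|y(x)-y(x')|\ge3\delta$ for examples with different labels.*

*Proof.* Write $a(x)=a_{w_0}(x)$ and $Ua=(\langle u_i,a\rangle)_{i\le K}$.

*Centring.* By Markov's inequality, $\|w_0-\Pi q\|\le\varepsilon^2$ except with probability $1/(4n)$. On this event, Lemmas 2 and 5 show that $\|a(x)-a(x')\|$ is at most $C_1\varepsilon$ within a cell and at least $(\kappa/\Lambda-C_1)\varepsilon$ across labels.

*Linearization.* Put $e_i(x)=y_i(x)-\langle u_i,a(x)\rangle$. The optimality of the shifts chosen for $w_i$ and for $w_0$ gives
$$0\le e_i(x)\le\langle u_i,a_{w_i}(x)\rangle-\langle u_i,a_{w_0}(x)\rangle .$$
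Condition on $u_i$. The function $w\mapsto\langle u_i,a_w(x)\rangle$ is bounded in absolute value by $\|u_i\|$. By Pinsker's inequality, the Gaussian laws of $w_i$ and $w_0$ are at total variation distance at most $\theta\|u_i\|/(2\gamma)$. Therefore
$$\mathbb E[e_i(x)\mid u_i]\le\theta\|u_i\|^2/\gamma,\qquad\text{and so}\qquad\mathbb E\sum_ie_i(x)\le\theta p/\gamma .$$
By Markov's inequality and a union bound, $|y(x)-Ua(x)|\le\varepsilon$ for all examples, except with probability $1/(4n)$.

*Projection.* This step is the Johnson–Lindenstrauss argument [JL]. For fixed $a$, the Chernoff bound for $\chi^2_K$ gives $\frac12\|a\|\le|Ua|\le\frac32\|a\|$, except with probability $2e^{-K/32}$. Since $U$ is independent of $w_0$, we may apply this to all vectors $a(x)$ and their differences. The total failure probability is at most $(n+1)(n+2)/(2n)^3\le3/(8n)$.

The three failure probabilities sum to less than $1/n$. The claims follow with $\delta=(\frac32C_1+2)\varepsilon$ once $\kappa$ is large. ∎

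**Proof of Theorem 2(a).** Fix the training sample, and fix filters for which the conclusions of Lemma 6 hold on it.

Interpolate $t\mapsto t^2$ linearly on $[-2,2]$, using $\lceil2\sqrt K/\varepsilon\rceil$ equal intervals. The error is at most $\varepsilon^2/K$. Summing over coordinates gives a function $S(y)\ge0$ with $\big|S(y)-|y|^2\big|\le\varepsilon^2$ whenever $|y|\le2$.

The first hidden layer computes $(y_i-t)_+$ for every $i$ and every left endpoint $t$ of these intervals. The nonnegative numbers $y_1+2,\dots,y_K+2,S(y)$ are affine functions of these units. They form the second hidden layer.

For each cell with label 1 that occurs in the sample, choose one of its examples and let $c_j$ be its sketch $y$. The third hidden layer computes the at most $N$ values
$$\big(4\delta^2-S(y)+2\langle y,c_j\rangle-|c_j|^2\big)_+ .$$
The expression inside the bracket is within $\delta^2$ of $4\delta^2-|y-c_j|^2$. So the sum of these units is at least $2\delta^2$ on examples with label 1, and it is zero on examples with label 0. Use this sum as the output for label 1, and the constant $\delta^2$ as the output for label 0. The training error is zero.

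The architecture has
$$W\le C\big(K\varepsilon^{-2}+K^{5/2}\varepsilon^{-1}+KN\big)\le CK\big(N+\varepsilon^{-2}+K^3\big)$$
parameters. Lemma 3 with $L=4$ completes the proof. ∎

**Proof of Theorem 2(b).** We apply random Fourier features [RR] to $y(x)$. Put
$$\Delta=\frac1{16n^2},\qquad F=\lceil8\Delta^{-2}\log(2n^2)\rceil,\qquad\tau^2=\frac{2\log n}{\delta^2},\qquad T=2\tau\sqrt{nFK}+2\pi .$$
Let $\chi:\mathbb R\to[-1,1]$ be continuous and piecewise linear, with $O(nT)$ pieces and $|\chi-\cos|\le\Delta/4$ on $[-T,T]$. For $l\le F$, draw independently $\omega_l\sim\mathcal N(0,\tau^2I_K)$ and $b_l$ uniform on $[0,2\pi]$. Define
$$\Psi_l(x)=F^{-1/2}\chi\big(\langle\omega_l,y(x)\rangle+b_l\big).$$
Then $|\Psi|\le1$, and $\Psi$ is computed by one ReLU layer and one linear layer, both of polynomial size.

The logit is $\langle v,\Psi(x)\rangle$. Write $Y_i=2k_i-1$. SGD started at $v_0=0$ with step size $1/n$ gives
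$$v_i=v_{i-1}+\frac{\alpha_i}{n}Y_i\Psi(x_i),\qquad\alpha_i=\frac1{1+\exp(Y_i\langle v_{i-1},\Psi(x_i)\rangle)} .$$
Since $|v_i|\le i/n\le1$, every $\alpha_i$ lies in $[\frac14,1]$.

Fix the training sample and a test example $(x,Y)$. We discard three events, each of probability at most $1/n$. The first is the failure of Lemma 6. The second is $\sum_l|\omega_l|^2>nFK\tau^2$. Outside these two, all arguments of $\chi$ lie in $[-T,T]$.

For the third, note that
$$\mathbb E\big[\cos(\langle\omega,y\rangle+b)\cos(\langle\omega,y'\rangle+b)\big]=\tfrac12e^{-\tau^2|y-y'|^2/2}=\tfrac12n^{-|y-y'|^2/\delta^2}.$$
We discard the event that, for some pair $(y(x_i),y(x))$, the average over the $F$ features deviates from this mean by more than $\Delta/2$. By Hoeffding's inequality, its probability is at most $2ne^{-F\Delta^2/8}\le1/n$.

On the remaining event, for all $i$,
$$\Big|\langle\Psi(x_i),\Psi(x)\rangle-\tfrac12n^{-|y(x_i)-y(x)|^2/\delta^2}\Big|\le\Delta .$$
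If the cell of $x$ contains a training example, Lemma 6 now gives
$$nY\langle v_n,\Psi(x)\rangle\ \ge\ \frac14\cdot\frac1{2n}-n\cdot\frac{n^{-9}}2-n\Delta\ =\ \frac1{16n}-\frac1{2n^8}\ >0 .$$
So $x$ is classified correctly.

If the cells have probabilities $p_c$, the test cell contains no training example with probability $\sum_cp_c(1-p_c)^n\le2N/(en)$. The total risk is therefore at most $(N+3)/n$. ∎

## 6. Proof of Theorem 4

In this section the brightness is constant. The constants, including $\Lambda$, are absolute unless they are said to depend on $\kappa$.

### The template and the deformations

Let $o=(\frac12,\frac12)$, and let $Jz=2o-z$ be the half-turn about $o$. Put $p_1=(0.4,0.4)$, $p_2=(0.4,0.6)$ and $p_3=(0.6,0.4)$. Define
$$\psi_i(z)=\lambda\big(\tfrac1{50}-|z-p_i|_\infty\big)_+,\qquad f=\psi_1+\psi_2+\psi_3,$$
with $\lambda$ chosen so that $\int f=1$. The squares $U_i=\{|z-p_i|_\infty<0.1\}$ are disjoint. Fix a square $S$ inside the right face of the pyramid $\psi_1$. Then $f=\text{const}-\lambda z_1$ on $S$, and $f=0$ on $JS$.

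We use two families of maps, both of which commute with $J$.

The *linear maps* are $E_M(z)=o+M(z-o)$, with $M$ near the identity matrix.

For the *warps*, fix a nonzero $\varphi\in C_c^\infty((0,1)^2)$ with $\int\varphi=0$ and $|\nabla\varphi|\le\frac12$. For small $h>0$, choose $2\ell$ squares $s_i+[0,h]^2$ of the grid $h\mathbb Z^2$ inside $S$, where $\ell\ge\max(8,ch^{-2})$. For $\omega\in\{0,1\}^{2\ell}$, put
$$v_\omega(z)=\sum_i\omega_i\,h\,\varphi\Big(\frac{z-s_i}h\Big),\qquad E_\omega(z)=z+\big(v_\omega(z)-v_\omega(Jz),\,0\big).$$
The map $E_\omega$ is the identity outside the chosen squares and their images under $J$. It maps each horizontal segment of such a square onto itself, with derivative in $[\frac12,\frac32]$. So it is a diffeomorphism, and the partial derivatives of $E_\omega$ and $E_\omega^{-1}$ are bounded by 2. If $\omega$ and $\zeta$ have disjoint supports, then $E_\zeta\circ E_\omega=E_{\zeta+\omega}$.

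All these maps, and their compositions with $J$, are admissible.

Put $\operatorname{sep}(g,g')=\inf_{a,s}\|aT_sg-g'\|$. This quantity is unchanged if both arguments are composed with $J$.

**Lemma 7.** *Let $h$ be small and let $M,M'$ be close enough to the identity.*

*(i) If $g,g'$ are regular and close enough to $f$ in $L^2$, then $\operatorname{sep}(g,g'\circ J)\ge c$.*

*(ii) $\operatorname{sep}(f\circ E_M,f\circ E_{M'})\ge c|M-M'|$.*

*(iii) If $\omega$ and $\omega'$ differ in at least $\ell/8$ places, then for every $\zeta$,*
$$\operatorname{sep}\big(f\circ E_\zeta^{-1}\circ E_\omega,\ f\circ E_\zeta^{-1}\circ E_{\omega'}\big)\ge ch .$$

*Proof.* A factor $a\le0$ gives distance at least $1/\Lambda$, so let $a>0$. In each part, call the two functions $g$ and $g'$. Both are within a small constant $\delta$ of $f$.

(i) Suppose $\tau=\|aT_sg-g'\circ J\|$ is small. Apply Lemma 1 to the pairs $(g,f)$, $(aT_sg,g'\circ J)$ and $(g'\circ J,f\circ J)$. This gives
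$$\|f^\circ-(f\circ J)^\circ\|\le C(\tau+\delta).$$
The three maxima of $f$ are not collinear, so $f$ has no centre of symmetry. The left side is therefore a positive constant, and $\tau\ge c$ when $\delta$ is small.

For (ii) and (iii), we may assume $\tau=\|aT_sg-g'\|\le\delta$. Comparing masses and centres of mass by Lemma 1 gives $|a-1|+|s|\le C\delta$. So the $i$-th deformed pyramid lies inside $U_i$, both in $aT_sg$ and in $g'$.

(ii) Apply Lemma 1 to the restrictions to $U_i$. This gives $|E_M^{-1}p_i-s-E_{M'}^{-1}p_i|\le C\tau$ for $i=1,2,3$. Subtracting yields
$$|(M^{-1}-M'^{-1})(p_i-p_1)|\le C\tau\qquad(i=2,3).$$
Hence $|M-M'|\le C\tau$.

(iii) On $U_2$ the two functions are $aT_s\psi_2$ and $\psi_2$. Lemma 1 gives $|a-1|+|s|\le C\tau$, and so $\|g-g'\|\le C\tau$. On the other hand, $|g-g'|\ge\frac23\lambda|v_\omega-v_{\omega'}|$ on $S$. Thus
$$\|g-g'\|\ge\tfrac23\lambda\,h^2\|\varphi\|\sqrt{\ell/8}\ge ch .\qquad∎$$

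By the Varshamov–Gilbert bound [T, Lemma 2.9], there is a subset of $\{0,1\}^\ell$ containing $0$ and at least $2^{\ell/8}$ other words, with pairwise Hamming distances at least $\ell/8$. Let $\Omega'$ and $\Omega''$ be copies of this code on the first and the last $\ell$ coordinates. Distinct words of $\Omega'+\Omega''$ then differ in at least $\ell/8$ places.

For parts (a) and (b), take $h=C\kappa\varepsilon$ with $C$ large. If $c(\kappa)$ is small enough, then $h$ is small and $2^{\ell/8}\ge N$.

### Part (a)

Let $H=N-1$. Choose distinct words $\omega_0=0,\omega_1,\dots,\omega_H\in\Omega'$, and write $E_j=E_{\omega_j}$. For $\sigma\in\{0,1\}^H$, with $\sigma_0=0$, define
$$f_k=f\circ J^k,\qquad\mathcal A_\sigma=\{E_j\circ J^{\sigma_j}:0\le j\le H\}.$$
Label $k$ and index $j$ produce the function
$$f\circ E_j\circ J^{k+\sigma_j}. \tag{4}$$
Two such functions with different labels either have different powers of $J$ modulo 2, or have different indices $j$. Lemma 7(i) and (iii) therefore give $D\ge ch\ge\kappa\varepsilon$. The class is its own net, so the model lies in $\mathcal M(N,\varepsilon)$.

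We finish with the classical unseen-point argument [EHKV]. Let $\sigma$ and the labels be uniform. Give each index $j\ge1$ probability $\beta=1/(\max(n,H)+1)$, and give the remaining mass to $j=0$. Reveal all indices to the learner.

Suppose that the test index is some $j\ge1$ that does not occur in the training sample. By (4), the observations depend on $(k,\sigma_j)$ only through $k+\sigma_j$ modulo 2. They are therefore independent of the test label $k$. So the risk, averaged over $\sigma$, is at least
$$\tfrac12H\beta(1-\beta)^n\ge\tfrac1{4e}\min(1,H/n). \tag{5}$$

For the parametric statement, each of the three matrix families is a smooth $r$-dimensional manifold near the identity. It contains at least $ch^{-r}$ matrices near the identity, including the identity, with mutual distances at least $h$. Use the corresponding maps $E_M$ as the $E_j$, and apply Lemma 7(ii) instead of (iii). Since $E_M\circ J=E_{-M}$, composing with $J$ stays within the family.

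### Part (b)

Let $H$ be the largest integer with $1+(H+1)2^H\le N$. Then $H\ge c\log N$. Choose $\omega_0=0,\dots,\omega_H\in\Omega'$ as before, and choose an injection $\zeta:\{0,1\}^H\to\Omega''\setminus\{0\}$. Define the single class
$$\mathcal A=\{\mathrm{id}\}\cup\{A_{\sigma,j}:\sigma\in\{0,1\}^H,\ 0\le j\le H\},\qquad A_{\sigma,j}=E_{\zeta(\sigma)+\omega_j}\circ J^{\sigma_j}.$$
In model $\sigma$, the templates are $f_k=f\circ E_{\zeta(\sigma)}^{-1}\circ J^k$. The deformation is $A_{\sigma,j}$, with $j$ distributed as in part (a).

Distinct elements of $\mathcal A$ correspond to distinct words of $\Omega'+\Omega''$. As before, Lemma 7(i) and (iii) give $D\ge\kappa\varepsilon$, now over the whole class $\mathcal A$. Moreover, $f_k\circ A_{\sigma,j}$ is exactly the function (4). Hence (5) applies with $H\ge c\log N$.

### Part (c)

Take $h=1/d$ and $\omega=(1,\dots,1)$. Let $\mathcal A=\{\mathrm{id}\}$, $f_0=f$ and $f_1=f\circ E_\omega=f-\lambda v_\omega$. Since $\int\varphi=0$, we have $Pf_0=Pf_1$. Lemma 7(iii) gives $D\ge c/d$. ∎

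Perturbations with zero pixel averages already appear in [CLS, Theorem 3.8]. That theorem bounds $\|f_0-f_1\|/\|f_0\|$ from below, whereas part (c) bounds the infimum $D$ itself.
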